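\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\se}{\sqrt{\epsilon}}
\newcommand{\Oh}{\mathcal O}
\DeclareMathOperator{\dv}{div}

\title{Limit cycles of regularized planar two-folds using monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Kristiansen and Hogan on limit cycles in the regularization of a planar two-fold. In coordinates centred at the equilibrium, the unfolding parameter rotates the vector field, up to an error that the Cauchy--Schwarz inequality controls. Each amplitude therefore belongs to exactly one periodic orbit. This single argument produces the Hopf cycles, the crossing cycles and the canard cycles, with no directional charts, centre manifolds or matching. It also shows that the Hopf cycles and the canard cycles form one smooth family, as Kristiansen and Hogan conjectured. Two coefficients in the original statement need correction. We prove the theorem with the correct ones and give examples in which the printed ones fail.
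\end{abstract}

\section{Introduction}\label{sec:intro}

A planar piecewise smooth (PWS) system consists of two smooth vector fields $X^\pm$, acting on opposite sides of a switching line \cite{Fil}. A two-fold is a point where both fields have a quadratic tangency with that line. Its generic unfoldings fall into seven classes \cite{KRG}. The regularization of Sotomayor and Teixeira \cite{ST} interpolates between $X^+$ and $X^-$ across a layer of width $2\e$, and one would like to know which smooth bifurcations then take the place of the PWS ones.

Kristiansen and Hogan \cite{KH} studied this question by blowup. Their results on canards and equilibria lead up to a theorem on limit cycles \cite[\S\S5.3, 8.3]{KH}, which is our subject. In the invisible case $II_2$, the cycles born in a Hopf bifurcation grow into the crossing cycles of the PWS system. In the visible-invisible case $VI_3$, there are small Hopf cycles, and there are large cycles that undergo a canard explosion. Their proof follows Krupa and Szmolyan \cite{KS}. It constructs cycles separately at each scale and then, for $II_2$, matches the families. For $VI_3$ the matching is left as a conjecture.

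Bonet-Rev\'es, Larrosa and M-Seara \cite{BLS} obtained bifurcation diagrams by topological arguments, Fenichel theory and a Melnikov function. They found that the stability of the canard cycles depends on the regularization function, and they reduced the case of a linear regularization function to \cite{KS}. They note that their topological approach does not answer the conjecture. Huzak and Kristiansen \cite{HK}, and recently Huzak \textit{et al.} \cite{HKPS}, analysed canard cycles of size $\Oh(1)$ using blowup and the slow divergence integral.

Here we treat all amplitudes, in both cases, at once. We follow a point below the equilibrium forwards and backwards through half a turn, and show that the gap between the two ends is strictly increasing in the unfolding parameter. Existence, uniqueness and smoothness of the family follow, and so does the conjecture, of which we know no earlier proof for a general regularization function. Stability is read off from the divergence.

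The tools are classical. Monotonicity in a parameter is the principle of rotated vector fields, due to Duff \cite{Duff} and developed by Perko \cite{Perko}; see \cite{CCT} for a recent use on Li\'enard systems. Shooting for canards, and comparing two canards through a linear equation, go back to \cite{BCDD,Eck}. The rescaling that we use for small orbits, the reversibility of its limit and the integrating factor $1/b$ all appear in \cite{KH}. The new step is Lemma~\ref{lem:rot}: the regularized family need not be rotated pointwise, but it is rotated on average along every half-turn, uniformly in $\e$.

Section~\ref{sec:prelim} fixes notation and section~\ref{sec:main} states the theorem. Sections~\ref{sec:canards} and~\ref{sec:eq} derive the canard value and the Hopf bifurcation to which it refers. The theorem is proved in section~\ref{sec:cycles}, and section~\ref{sec:ex} explains the two corrections. No result of \cite{KH} is used.

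\section{Preliminaries}\label{sec:prelim}

\subsection{Normalized equations}
Let $X^\pm=(f^\pm,g^\pm)$ be smooth in $(x,y,\mu)$ near the origin and normalized as in \cite{KH}:
\begin{equation}\label{eq:nf}
\begin{aligned}
f^+&=\delta+\zeta^+x+\cdots, &\qquad g^+&=x+\eta^+x^2+\chi^+y+\cdots,\\
f^-&=\alpha+\zeta^-x+\cdots, & g^-&=-\beta(x-\mu)+\eta^-x^2+\chi^-y+\cdots.
\end{aligned}
\end{equation}
The remainders are $\Oh(x^2+|y|+|\mu|)$ in $f^\pm$ and $\Oh\big(|x|^3+(|x|+|y|+|\mu|)(|y|+|\mu|)\big)$ in $g^\pm$. Put $\Omega=\alpha+\beta\delta$. The two cases of interest, in both of which $\Omega>0$, $\alpha\delta<0$ and $\beta\delta>0$, are
\[
II_2:\ \ \delta=-1,\ \alpha>0,\ \beta<0;\qquad\qquad VI_3:\ \ \delta=1,\ \beta>-\alpha>0 .
\]

\subsection{Regularization}
Let $\phi\in C^k(\mathbb R)$, $1\le k\le\infty$, satisfy $\phi(s)=\pm1$ for $\pm s\ge1$ and $\phi'>0$ on $(-1,1)$. Write $s=y/\e$ and $p=(1+\phi)/2$. For any pair of constants or functions $\psi^\pm$ we set
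\[
\psi=p(s)\psi^++(1-p(s))\psi^-,\qquad \bar\psi=\psi^-+\beta\psi^+ .
\]
The regularized system is $X_\e=(f,g)$, and $|s|\le1$ is its \emph{layer}. We use the same convention for the pairs
\[
(a^+,a^-)=(\delta,\alpha),\qquad (b^+,b^-)=(1,-\beta),\qquad \theta^\pm=\zeta^\pm+\chi^\pm,\qquad \Theta^\pm=\dv X^\pm .
\]
Thus $X_\e$ is $(a(s),b(s)x)$ to leading order, $\bar a=\Omega$, and $\Theta^\pm=\theta^\pm$ at the origin.

If $\alpha\delta<0$, then $a$ has a unique zero $s_0$, and $b(s_0)=\Omega/(\alpha-\delta)$. If $\beta>0$, then $b$ has a unique zero $s_c$, and $\psi=\bar\psi/(1+\beta)$ there. The theorem involves $\phi'''(s_0)$ and $\phi''(s_c)$, so we take $\phi$ to be $C^3$ near $s_0$ and $C^2$ near $s_c$. This is automatic for $k\ge3$.

Where $b\neq0$, put $W=p'/b^2$. For constant $\psi^\pm$ the quotient rule gives $(\psi/b)'=-\bar\psi W$. Hence
\begin{equation}\label{eq:div}
\dv X_\e=\Theta+\e^{-1}p'(s)(g^+-g^-),\qquad Q:=\dv (X_\e/b)=\Theta/b-\e^{-1}W\bar g .
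\end{equation}
The \emph{exponent} of a periodic orbit is $\oint\dv X_\e\,dt$. The orbit is hyperbolic and attracting (repelling) if its exponent is negative (positive).

The reflection
\begin{equation}\label{eq:refl}
(x,t,\mu)\mapsto(-x,-t,-\mu)
\end{equation}
preserves the form \eqref{eq:nf} and the values of $\alpha,\beta,\delta$. So every statement about forward orbits has a counterpart for backward orbits. Below, $C$ denotes positive constants independent of $\e$, $\mu$ and the orbit, and $A\asymp B$ means $B/C\le A\le CB$.

\section{Main result}\label{sec:main}

Let $G(s)=\theta b/p'-\bar\chi s$, and define
\begin{align}
a_2&=\frac b8\Big((WG')'-2\Omega\bar\eta W^2\Big)\Big|_{s=s_0},\label{eq:a2}\\
\Delta_{II_2}&=\frac23\Big(\theta^++\frac{\theta^-}{\alpha}+\frac{\bar\eta}{\beta}\Big),\qquad
\Delta^*_{VI_3}=\frac23\Big(\frac{\theta^-}{\alpha}+\frac{\eta^-}{\beta}+\Lambda\Big),\label{eq:Delta}\\
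\Lambda&=\frac{2(\eta^+-\eta^-)}{1+\beta}-\frac{\alpha\eta^+-\eta^-+\bar\zeta}{\Omega}-\frac{\bar\eta\,p''(s_c)}{(1+\beta)^2p'(s_c)^2}.\label{eq:Lambda}
\end{align}
We shall see that $X_\e$ has an equilibrium $(x^*,y^*)$, depending on $(\mu,\e)$, with a Hopf bifurcation at $\mu=\mu_H$. In case $VI_3$ it also has a maximal canard at $\mu=\mu_c$. The values, which agree with \cite{KH}, are
\begin{equation}\label{eq:values}
\mu_H=\frac{G(s_0)}{\beta}\e+\Oh(\e^2),\qquad \mu_c=m_c\e+\Oh(\e^{3/2}),\quad
\beta m_c=-\frac{\Omega\bar\eta}{(1+\beta)^2p'(s_c)}-\bar\chi s_c .
\end{equation}
We label orbits by an amplitude $\rho>0$, through the point
\[
z_\rho=\Big(x^*,\,y^*+\frac{\beta}{2\alpha}\rho^2\Big)
\]
below the equilibrium. Given $c>0$, put $M(\rho)=\max(c\se,\rho^{3/2})$ in case $II_2$ and $M(\rho)=c\se$ in case $VI_3$.

\begin{theorem}\label{thm:main}
In cases $II_2$ and $VI_3$ there are $c,C,\rho_0>0$ such that the following holds for all sufficiently small $\e>0$.
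\begin{enumerate}
\item[(i)] For each $\rho\in(0,\rho_0]$ there is exactly one $\mu=\mu(\rho)$ with $|\mu|<M(\rho)$ for which the orbit $\Gamma_\rho$ of $z_\rho$ is periodic. These orbits form a locally unique $C^k$ family. As $\rho\to0$ they shrink to the equilibrium and $\mu(\rho)\to\mu_H$. If $a_2<0$ $(a_2>0)$, they are attracting (repelling) near the Hopf bifurcation.
\item[(ii)] In case $II_2$,
\[
\mu(\rho)=-\tfrac12\Delta_{II_2}\rho^2+\Oh(\rho^3+\e).
\]
If $\Delta_{II_2}<0$ $(\Delta_{II_2}>0)$, every $\Gamma_\rho$ with $|\mu(\rho)|\ge C\e$ is attracting (repelling). In either event, every $\mu$ in a fixed compact subset of $\{0<-\mu/\Delta_{II_2}\le\rho_0^2/4\}$ is attained, and the corresponding orbit is $\Oh(\e)$-close to the crossing cycle of the PWS system.
\item[(iii)] In case $VI_3$,
\[
|\mu(\rho)-\mu_c|\le C\se\,e^{-\rho^2/(C\e)} .
\]
So, for fixed $\rho_1\in(0,\rho_0)$, the amplitude grows from $\rho_1$ to $\rho_0$ within an exponentially small interval around $\mu_c$. If $\Delta^*_{VI_3}<0$ $(\Delta^*_{VI_3}>0)$, the orbits with $\rho_1\le\rho\le\rho_0$ are attracting (repelling).
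\end{enumerate}
The bound on $\e$ may depend on the compact set in (ii) and on $\rho_1$ in (iii).
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem~\ref{thm:main} goes beyond the statement in \cite{KH} in two ways. Part (i) for $VI_3$ is Conjecture~1 there, and the threshold $C\e$ in (ii) replaces $C\se$. It also departs from that statement in two coefficients. We have $\Delta^*_{VI_3}$ in place of
\begin{equation}\label{eq:printed}
\Delta_{VI_3}=\frac{2}{3\alpha\beta}\big(\alpha\bar\eta+\beta(\beta+1)\theta^-\big),
\end{equation}
and the Lyapunov coefficient \eqref{eq:a2} differs from the printed one by a multiple of $\chi^+-\chi^-$. Section~\ref{sec:ex} shows that both changes are forced. (All comparisons are with the arXiv version of \cite{KH}.)
\end{remark}

\section{Canards of the regularized system}\label{sec:canards}

In this section $\beta>0$, $\Omega>0$, $|\mu|\le c\se$ and $|x|\le r_0$, where $c$ and $r_0$ are small. Fix a small compact interval $J$ centred at $s_c$. In the \emph{strip} $s\in J$ we have $f\asymp1$, because $a(s_c)=\Omega/(1+\beta)$. Orbits in the strip are therefore solutions of
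\[
\e\,\frac{ds}{dx}=F(x,s,\mu,\e):=\frac gf .
\]
The function $F$ is $C^2$, and \eqref{eq:nf} gives
\[
\partial_sF=p'\,\frac{f^-g^+-f^+g^-}{f^2}+\Oh(\e)=\lambda x+\Oh(|\mu|+\e)\quad\text{with }\lambda\asymp1,\qquad \partial_\mu F\asymp1 .
\]
The critical curve $s=S(x)$, on which $F(x,S(x),0,0)=0$, is defined by
\begin{equation}\label{eq:S}
p(S(x))=\frac{-g^-}{g^+-g^-}(x,0,0)=\frac{\beta}{1+\beta}-\frac{\bar\eta\,x}{(1+\beta)^2}+\Oh(x^2).
\end{equation}
At $(0,s_c,0,0)$ we have $\partial_\mu F=\beta/\Omega$ and $\partial_\e F=\bar\chi s_c/\Omega$. The definition of $m_c$ says that $\beta m_c+\bar\chi s_c=\Omega S'(0)$, so $F(x,S,m_c\e,\e)-\e S'=\Oh(\e|x|+\e^2)$. By the mean value theorem, $w=s-S(x)$ satisfies
\begin{equation}\label{eq:lin}
\e w'=Aw+B(\mu-m_c\e)+\Oh(\e|x|+\e^2),\qquad A=\lambda x+\Oh(|\mu|+\e),
\end{equation}
along any orbit in the strip, with functions $\lambda(x)\asymp1$ and $B(x)\asymp1$.

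\begin{lemma}\label{lem:trap}
There is $\kappa>0$ with the following property. If $\se\le r\le r_0$ and $|w(-r)|\le\kappa$, then the orbit stays in the strip for $-r\le x\le\se$, and
\begin{equation}\label{eq:trap}
|w(x)|\le C|w(-r)|\,e^{-(r^2-x^2)/(C\e)}+C(|\mu|+\e)/\se .
\end{equation}
\end{lemma}

\begin{proof}
In the strip, $\e w'=\lambda xw+\Oh(|\mu|+\e)$. For $x'\le x\le\se$, the propagator of $\e w'=\lambda xw$ from $x'$ to $x$ is at most $Ce^{-(x'^2-x^2)/(C\e)}$. Its integral over $x'\le x$ is $\Oh(\se)$. Variation of constants gives \eqref{eq:trap} as long as the orbit is in the strip. For small $\kappa$, $c$, $r_0$ and $\e$, this bound prevents it from leaving.
\end{proof}

Fixed copies of the attracting and repelling slow manifolds meet $x=-r_0$ and $x=r_0$, respectively, at points that depend continuously on $\mu$ and have $w=\Oh(|\mu|+\e)$. A \emph{maximal canard} is an orbit in the strip that joins these points. Nothing else about slow manifolds is used, and any two points with these properties would do.

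\begin{proposition}\label{prop:canard}
There is a maximal canard for some $\mu_c=m_c\e+\Oh(\e^{3/2})$, and $w=\Oh(\se)$ along it. If, for some $\mu$, an orbit stays in the strip over $[-r,r]$, where $\se\le r\le r_0$, then
\begin{equation}\label{eq:exp}
|\mu-\mu_c|\le C\se\,e^{-r^2/(C\e)} .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trap} and its reflection, the orbits of the two points reach $x=0$ within the strip. Let $w$ describe the first on $[-r_0,0)$ and the second on $(0,r_0]$. The integrating factor $N(x)=\exp(-\e^{-1}\int_0^xA)$ satisfies
\[
C^{-1}e^{-Cx^2/\e}\le N(x)\le Ce^{-x^2/(C\e)} .
\]
Multiplying \eqref{eq:lin} by $N$ and integrating, we get
\[
\e\big(w(0^-)-w(0^+)\big)=(\mu-m_c\e)\int_{-r_0}^{r_0}BN\,dx+\Oh(\e^2),\qquad \int_{-r_0}^{r_0} BN\,dx\asymp\se .
\]
The left side is continuous in $\mu$ and has opposite signs at $\mu=\pm c\se$. So it has a zero $\mu_c$, and $\mu_c=m_c\e+\Oh(\e^{3/2})$. The bound on $w$ is \eqref{eq:trap}.

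Now let $\tilde w$ be the difference in $s$ between the given orbit and the maximal canard. Then $\e\tilde w'=A\tilde w+B(\mu-\mu_c)$, with new functions $A,B$ of the same form. Hence $(\mu-\mu_c)\int_{-r}^rBN\,dx=\e[N\tilde w]_{-r}^r$, which gives \eqref{eq:exp}.
\end{proof}

By \eqref{eq:exp} with $r=r_0$, the choices made above affect $\mu_c$ only by an exponentially small amount.

\section{Equilibria of the regularized system}\label{sec:eq}

From now on we are in case $II_2$ or $VI_3$. For $\mu=\e=0$, the equations $f=g=0$ have the solution $(x,s)=(0,s_0)$, with Jacobian $-a'b=\Omega p'(s_0)>0$. The implicit function theorem gives an equilibrium
\[
x^*=\beta\delta\Omega^{-1}\mu+\Oh(\mu^2+\e),\qquad y^*=\e s^*,\qquad s^*=s_0+\Oh(|\mu|+\e),
\]
which is $C^{\max(k,3)}$ in $(\mu,\e)$ and has positive determinant. Its trace is $bQ$, and by \eqref{eq:div}
\[
\e\,bQ=bW\big(\e G(s_0)-\beta\mu+\Oh(\mu^2+\e^2)\big).
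\]
This is a $C^2$ function of $(\mu,\e)$. So the trace has exactly one zero near $\mu=0$, and that zero is simple. It is the Hopf value $\mu_H$ in \eqref{eq:values}.

\subsection{Centred coordinates}
Put $\xi=x-x^*$, $v=y-y^*$ and $\hat p=p(s^*+v/\e)-p(s^*)$. Then
\begin{equation}\label{eq:split}
X_\e=\hat p\,(X^+-X^-)+X^*,\qquad X^*=p(s^*)X^++(1-p(s^*))X^- .
\end{equation}
Both $X^+-X^-$ and $X^*=(f^*,g^*)$ are $C^3$ functions of $(\xi,v,\mu,\e)$, up to and including $\e=0$. The field $X^*$ vanishes at $\xi=v=0$ for all $(\mu,\e)$. Taylor expansion gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
f^+-f^-&=\delta-\alpha+\Oh(|\xi|+|v|+|\mu|+\e),\\
g^+-g^-&=(1+\beta)\xi+\beta\Omega^{-1}(\delta-\alpha)\mu+\Oh(\xi^2+|v|+\mu^2+\e),\\
g^*&=b(s_0)\xi+\Oh\big(|v|+|\xi|(|\xi|+|\mu|+\e)\big),\qquad X^*,\ \partial_\mu X^*=\Oh(|\xi|+|v|).
\end{aligned}
\end{equation}
For small orbits we use $u=\xi/\se$, $\sigma=v/\e$ and the time $t/\se$, in which the field is $(f,g/\se)$.

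\subsection{The Hopf bifurcation}

\begin{proposition}\label{prop:hopf}
Let $a_2\ne0$ and fix a small $\e$. For $\mu$ close enough to $\mu_H$, every periodic orbit close enough to the equilibrium has an exponent of the same sign as $a_2$.
\end{proposition}

\begin{proof}
In the variables $(u,\sigma)$, the field $Y=(f,g/\se)/b$ has divergence $\se\,Q$. Since $DY$ is invertible at the origin, there is a unique linear function $L$ for which $\tilde Q=Q+Y\cdot\nabla L$ has a critical point there. Then $\dv(e^{\se L}Y)=\se\,e^{\se L}\tilde Q$.

Let $q$ be the quadratic part of $\tilde Q$ at $\mu=\mu_H$. For this value of $\mu$, as $\e\to0$,
\[
Y\to(a/b,\,u),\qquad Q\to W\big(G-G(s_0)-\bar\eta u^2\big)
\]
in $C^2$ near the origin, where $s=s_0+\sigma$ on the right. Since $(a/b)'=-\Omega W$, it follows that
\[
L\to G'(s_0)u/\Omega,\qquad q\to\tfrac12(WG')'(s_0)\,\sigma^2-\bar\eta W(s_0)u^2 .
\]
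In the limit, the linearized orbits are the ellipses $u^2+\Omega W(s_0)\sigma^2=\varrho^2$. The time average $\langle q\rangle$ over such an ellipse is $2a_2\varrho^2/(\Omega Wb)$. So $\langle q\rangle$ has the sign of $a_2b(s_0)$ for small $\e$ as well.

Now fix $\e$, and consider periodic orbits of size $\varrho\to0$ with $\mu\to\mu_H$. After magnification they converge to an ellipse of the linearization. On and inside them, $\tilde Q=\tilde Q(0)+q+o(\varrho^2)$. The average of a quadratic form over a disc is half its average over the boundary circle, so the average of $q$ inside the ellipse is $\langle q\rangle/2$. By the divergence theorem, $e^{\se L}\tilde Q$ has integral zero inside a periodic orbit. Hence $\tilde Q(0)=-\langle q\rangle/2+o(\varrho^2)$, and the time average of $\tilde Q$ along the orbit of $Y$ is $\langle q\rangle/2+o(\varrho^2)$. It equals the time average of $Q$. The exponent for $Y$ therefore has the sign of $a_2b$, and the exponent for $bY$ has the sign of $a_2$.
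\end{proof}

\section{Limit cycles of the regularized system}\label{sec:cycles}

Let $0<\rho\le\rho_0$ and $|\mu|\le M(\rho)$, and put $R=\rho+\se$. Call the orbit of $z_\rho$ \emph{large} if $\rho\ge K\se$ and \emph{small} otherwise. We choose $c$ small, then $K$ large, then $\rho_0$ small, and finally $\e$ small. Constants for small orbits may depend on $K$. Those for large orbits do not.

\subsection{Half-turns}
Let $v_+$ and $v_-$ be the values of $v$ at the first forward and backward returns of $z_\rho$ to $\xi=0$, and let $T$ be the forward return time. Define
\[
D(\rho,\mu)=v_+-v_-,\qquad E(t)=\exp\int_t^T\dv X_\e,\qquad I=\frac1{|f(T)|}\int_0^TEf^2\,dt ,
\]
where the integrals are taken along the forward orbit. Only rough bounds on these quantities are needed. Put $\ell=\rho$ in case $II_2$ and $\ell=\se$ in case $VI_3$.

\begin{lemma}\label{lem:half}
Both returns exist and are transversal, with $v_\pm>0$ and $\delta f>0$. On the forward half-turn, $T$, $\xi$ and $v$ are $\Oh(R)$, and
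\begin{equation}\label{eq:E}
E(t)\le CE(t')\qquad\text{for } 0\le t\le t'\le T .
\end{equation}
Moreover
\begin{align}
I&\ge\ell/C, & |D(\rho,0)|&\le C\ell^2(\rho+\e/\rho^2) &&\text{for large orbits},\label{eq:large}\\
I&\ge\rho^2/(C\se), & |D(\rho,0)|&\le C\se\,\rho^2 &&\text{for small orbits}.\label{eq:small}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:refl} it is enough to describe the forward orbit.

\emph{Large orbits.} The number $\omega=\rho+|\mu|/\rho+\e/\rho^2$ is small. In the variables $(x/\rho,y/\rho^2,t/\rho)$, the fields $X^+$ and $X^-$ are $\Oh(\omega)$-close to $(\delta,x)$ and $(\alpha,-\beta x)$, the equilibrium is $\Oh(\omega)$-close to the origin, and the layer has width $\Oh(\omega)$. So the orbit first follows the curve
\begin{equation}\label{eq:par}
y=\frac{\beta}{2\alpha}(\rho^2-x^2)+\Oh(\omega\rho^2),
\end{equation}
and it meets the layer at $x=(\operatorname{sign}\alpha+\Oh(\omega))\rho$.

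There $\e\dot s=g=bx+\Oh(\omega\rho)$. We have $bx\asymp\rho$ for $s\le1$ in case $II_2$, and for $s\le s_c-\kappa/2$ in case $VI_3$. The orbit therefore rises to that level in time $\Oh(\e/\rho)$, during which $x$ changes by $\Oh(\e/\rho)=\Oh(\omega\rho)$. The divergence is $\Oh(\rho/\e)$ in the layer and $\Oh(1)$ outside it. So $\int|\dv X_\e|\,dt=\Oh(1)$ up to this point.

In case $II_2$ the orbit now follows $y=\frac12(\rho^2-x^2)+\Oh(\omega\rho^2)$ until $\xi=0$. This takes a time $\asymp\rho$, with $-f\asymp1$ and bounded divergence. Thus \eqref{eq:E} holds, $I\ge\rho/C$, and $v_+=(\frac12+\Oh(\omega))\rho^2$.

In case $VI_3$ we have $|x^*|\le\se$, and Lemma~\ref{lem:trap} keeps the orbit in the strip until $\xi=0$. There $f\asymp1$ and
\begin{equation}\label{eq:divstrip}
\e\dv X_\e=p'(s)\,(g^+-g^-)(x,0,0)+\Oh(|\mu|+\e).
\end{equation}
The right side is negative for $x\le-\se$ and is $\Oh(\se)$ for $|x|\le2\se$. Thus \eqref{eq:E} holds, and $E\asymp1$ for $x\ge-2\se$, which gives $I\ge\se/C$. For $\mu=0$, \eqref{eq:trap} gives
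\[
v_+/\e=s_c-s_0+\Oh\big(\se+e^{-\rho^2/(C\e)}\big)=s_c-s_0+\Oh(\omega).
\]
In both cases $v_-$ obeys the same estimate as $v_+$, and \eqref{eq:large} follows.

\emph{Small orbits.} Put $h=\rho^2/\e\le K^2$ and $\nu=\mu/\se$, so that $|\nu|\le c$. Since $p$ is Lipschitz, and $C^2$ near $s_0$, we have $\hat p=p(s_0+\sigma)-p(s_0)+\Oh(\se|\sigma|)$. By \eqref{eq:split} and \eqref{eq:taylor}, the rescaled field differs on compact sets by $\Oh(\se(|u|+|\sigma|))$ from
\begin{equation}\label{eq:model}
u'=a(s_0+\sigma),\qquad \sigma'=b(s_0+\sigma)u+\beta\Omega^{-1}\nu\,a(s_0+\sigma).
\end{equation}
The only equilibrium of \eqref{eq:model} is the origin, and its eigenvalues are non-real because $c$ is small.

System \eqref{eq:model} is exactly the rescaled regularization of $X^+=(\delta,x)$, $X^-=(\alpha,-\beta(x-\mu))$. By the first part of the proof, its orbit with $h=K^2$ makes a half-turn. This half-turn and the $\sigma$-axis bound a half-disc, which the orbits with $h<K^2$ enter. They cannot stay in it, by the Poincar\'e--Bendixson theorem, since there is no interior equilibrium and orbits near the origin rotate. So they leave through the positive $\sigma$-axis, where $\delta a>0$. As $h\to0$, the return time tends to half the period of the linearized rotation. By compactness it is $\asymp1$, uniformly in $h$ and $\nu$. Hence these half-turns have size $\asymp h$, and $|u'|\asymp h$ near both ends.

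By Gronwall's inequality, the true solution and its velocity differ from those of \eqref{eq:model} by $\Oh(\se h)$. So it too returns transversally, with an error $\Oh(\se h)$ in $\sigma$. The rescaled divergence is bounded, whence $E\asymp1$ and $I\asymp\se h$. For $\nu=0$, \eqref{eq:model} is reversible under $u\mapsto-u$, so its two half-turns meet. Therefore $D(\rho,0)=\Oh(\e^{3/2}h)$. This proves \eqref{eq:small}.
\end{proof}

\subsection{Monotonicity}

\begin{lemma}\label{lem:rot}
$\partial_\mu D\ge|\beta|I/(2\Omega)$.
\end{lemma}

\begin{proof}
We work in the coordinates $(\xi,v)$, in which $z_\rho$ does not depend on $\mu$. Let $Z=(Z_1,Z_2)=\partial_\mu X_\e$ in these coordinates, and let $z(t)$ be the forward solution. The determinant $n=X_\e\wedge\partial_\mu z$ satisfies
\[
\dot n=(\dv X_\e)\,n+X_\e\wedge Z,\qquad n(0)=0,\qquad n(T)=f(T)\,\partial_\mu v_+ .
\]
Hence
\begin{equation}\label{eq:var}
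f(T)\,\partial_\mu v_+=\int_0^TE\,(fZ_2-gZ_1)\,dt .
\end{equation}

Since $|\hat p|\asymp\min(1,|v|/\e)$, we have $v=\Oh(R|\hat p|)$ and $\partial_\mu\hat p=(p'(s)-p'(s^*))\,\partial_\mu s^*=\Oh(|\hat p|)$. So \eqref{eq:split} and \eqref{eq:taylor} give
\begin{align*}
f&=(\delta-\alpha)\hat p+\Oh(R|\hat p|+|\xi|), & Z_1&=\Oh(|\hat p|+|\xi|),\\
g&=\Oh(R|\hat p|+|\xi|), & Z_2&=\beta\Omega^{-1}(\delta-\alpha)\hat p+\Oh(R|\hat p|+|\xi|).
\end{align*}
In particular $\hat p=\Oh(|f|+|\xi|)$, and
\begin{equation}\label{eq:wedge}
fZ_2-gZ_1=\beta\Omega^{-1}f^2+\Oh\big(Rf^2+|f\xi|+\xi^2\big).
\end{equation}

The terms containing $\xi$ are negligible after integration. Indeed $\xi(t)=-\int_t^Tf$, so the Cauchy--Schwarz inequality and \eqref{eq:E} give $E(t)\xi(t)^2\le CT\int_0^TEf^2$. Therefore
\[
\int_0^TE\xi^2\le CR^2\int_0^TEf^2,\qquad \int_0^TE|f\xi|\le CR\int_0^TEf^2 .
\]
As $f(T)$ has the sign of $\beta$, \eqref{eq:var} becomes $\partial_\mu v_+=(|\beta|/\Omega+\Oh(R))I$. The reflection \eqref{eq:refl} reverses $\mu$, so $\partial_\mu v_-<0$.
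\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By the formula for $f$ above, the positive $v$-axis is transversal to the flow. A periodic orbit meets a transversal segment at most once, so the orbit of $z_\rho$ is periodic exactly when $D(\rho,\mu)=0$. By Lemma~\ref{lem:rot} there is at most one such $\mu$. Dividing the bounds for $|D(\rho,0)|$ by those for $I$, we find a zero with
\begin{equation}\label{eq:mubound}
|\mu|\le C\ell(\rho+\e/\rho^2)\quad\text{for large orbits},\qquad |\mu|\le C\e\quad\text{for small orbits},
\end{equation}
provided that these bounds are less than $M(\rho)$. They are, by the order in which the constants were chosen: the first is at most $C(\rho^2+\se/K)$ in case $II_2$ and $C\se(\rho_0+K^{-2})$ in case $VI_3$.

The function $D$ is $C^k$ and $\partial_\mu D>0$, so $\mu(\rho)$ is $C^k$ on all of $(0,\rho_0]$. A periodic orbit close to $\Gamma_\rho$, at a nearby value of $\mu$, crosses the negative $v$-axis and so belongs to the family. As $\rho\to0$, the orbit has size $\asymp h\to0$ in $(u,\sigma)$. Periodic orbits cannot shrink to a hyperbolic equilibrium, so $\mu(\rho)\to\mu_H$. Proposition~\ref{prop:hopf} gives the stability.
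\end{proof}

\subsection{Large limit cycles for case $II_2$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Here $b>0$ everywhere, and $\int_{-1}^1W\,ds=\int_0^1b^{-2}dp=-1/\beta$. Let $\Gamma_\rho$ be large. By the proof of Lemma~\ref{lem:half}, the following hold up to factors $1+\Oh(\omega)$. The orbit crosses the layer at $x=\pm\rho$, with $|g|=b\rho$. Above the layer it encloses an area $\frac23\rho^3$ and spends a time $2\rho$. Below the layer it encloses an area $-\frac{2\beta}{3\alpha}\rho^3$ and spends a time $2\rho/\alpha$.

In the layer, $\bar g=\beta\mu+\bar\eta x^2+\Oh(\omega\rho^2)$. We integrate $Q$ from \eqref{eq:div} over the interior of $\Gamma_\rho$ and use the divergence theorem:
\[
0=\tfrac23\rho^3\Big(\theta^++\frac{\theta^-}\alpha\Big)+\frac1\beta\int_{-\rho}^{\rho}(\beta\mu+\bar\eta x^2)\,dx+\Oh\big(\omega\rho(\rho^2+|\mu|)\big).
\]
So $2\mu=-(\Delta_{II_2}+\Oh(\omega))\rho^2$, and in particular $\omega=\Oh(\rho+\e/\rho^2)$. Together with \eqref{eq:mubound} for small orbits, this is the formula for $\mu(\rho)$.

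Since $\dv X_\e=bQ+\frac d{dt}\log b$, the exponent is $\oint bQ\,dt$. On each of the two crossings $dt=\e\,|ds|/|g|$. Hence
\[
\oint bQ\,dt=2\rho\Big(\theta^++\frac{\theta^-}\alpha\Big)+\frac{2(\beta\mu+\bar\eta\rho^2)}{\beta\rho}+\Oh(\omega\rho)=\big(2\Delta_{II_2}+\Oh(\omega)\big)\rho .
\]
If $\Delta_{II_2}\ne0$, this has the sign of $\Delta_{II_2}$ once $K$ is large and $\rho_0$ is small. By \eqref{eq:mubound}, every orbit with $|\mu(\rho)|>C\e$ is large.

Finally, let $\mu$ lie in the given compact set. By the formula for $\mu(\rho)$ and the intermediate value theorem, $\mu=\mu(\rho)$ for some $\rho$, and every such $\rho$ is $\asymp\sqrt{|\mu|}$. The orbit $\Gamma_\rho$ consists of an arc of $X^+$, an arc of $X^-$ and two crossings of length $\Oh(\e)$. So it meets the positive $x$-axis at a point $x_\e\asymp\rho$ with $P_0(x_\e)-x_\e=\Oh(\e)$, where $P_0$ is the return map of the PWS system. This map is smooth and has the classical expansion \cite[p.~236]{Fil}
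\[
P_0(x)=x+2\mu+\Delta_{II_2}x^2+\Oh(|x|^3+|\mu x|+\mu^2).
\]
The crossing cycle corresponds to its fixed point $x_0=\sqrt{-2\mu/\Delta_{II_2}}+\Oh(\mu)$. For $x\asymp\rho$ we have $|P_0'(x)-1|\asymp\rho$. Thus $x_\e-x_0=\Oh(\e)$, and the two orbits are $\Oh(\e)$-close.
\end{proof}

\subsection{Large limit cycles for case $VI_3$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
A large $\Gamma_\rho$ stays in the strip over $[-\rho/2,\rho/2]$, so the bound on $\mu(\rho)-\mu_c$ is \eqref{eq:exp}. For small orbits it holds because $\mu(\rho)$ and $\mu_c$ are both $\Oh(\e)$.

Let $\rho_1\le\rho\le\rho_0$, so that $\mu(\rho)=\Oh(\e)$. For $\mu=0$, the orbit of $X^-$ through $(0,\beta\rho^2/(2\alpha))$ meets $y=0$ at two points $x_\pm=\pm\rho+\Oh(\rho^2)$. As $\e\to0$, the ends of the passage of $\Gamma_\rho$ along the strip tend to $x_\pm$, and $\int|w|\,dx\to0$ by \eqref{eq:trap} and its reflection. The rest of $\Gamma_\rho$ contributes $\Oh(1)$ to the exponent. On $s=S(x)$, with $\mu=\e=0$, we have $f=(f^-g^+-f^+g^-)/(g^+-g^-)$. So \eqref{eq:divstrip} gives, uniformly in $\rho$,
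\begin{equation}\label{eq:sdi}
\e\oint\dv X_\e\,dt\ \longrightarrow\ \int_{x_-}^{x_+}p'(S(x))\,\frac{(g^+-g^-)^2}{f^-g^+-f^+g^-}(x,0,0)\,dx .
\end{equation}
The limit is the slow divergence integral of \cite{HK}. We have
\[
(f^-g^+-f^+g^-)(x,0,0)=\Omega x+(\alpha\eta^+-\eta^-+\bar\zeta)x^2+\Oh(x^3).
\]
With \eqref{eq:S}, this shows that the integrand is $C_0(x+\Lambda x^2+o(x^2))$, where $C_0=(1+\beta)^2p'(s_c)/\Omega>0$.

It remains to locate the endpoints. The divergence theorem for $X^-$, on the region between its orbit and $y=0$, gives
\[
\int_{x_-}^{x_+}(-\beta x+\eta^-x^2)\,dx=-\frac{2\beta}{3\alpha}\theta^-\rho^3+\Oh(\rho^4).
\]
Thus $\int_{x_-}^{x_+}x\,dx=\frac23(\theta^-/\alpha+\eta^-/\beta)\rho^3+\Oh(\rho^4)$, and the limit in \eqref{eq:sdi} is $C_0\Delta^*_{VI_3}\rho^3+o(\rho^3)$. If $\Delta^*_{VI_3}\neq0$ and $\rho_0$ is small, it has the sign of $\Delta^*_{VI_3}$.
\end{proof}

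\subsection{Saddle-node bifurcation}
The result of \cite{KH} on saddle-node bifurcations was conditional in case $VI_3$. It now follows in both cases. Let $\Delta$ stand for $\Delta_{II_2}$ or $\Delta^*_{VI_3}$.

\begin{corollary}\label{cor:sn}
If $a_2\Delta<0$ and $\e$ is small, then $\mu(\rho)$ has an interior extremum, so the family folds over in $\mu$. If $\delta\theta^-\ne\alpha\theta^+$ and $\Delta\neq0$ for some $\phi$, then $a_2\Delta<0$ on a non-empty $C^3$-open set of regularization functions.
\end{corollary}

\begin{proof}
Let $T_-<0$ be the backward return time. The equation for $n$, with $\rho$ in place of $\mu$, shows that on a periodic orbit $\partial_\rho D$ is a positive multiple of $\exp\int_0^T\dv X_\e-\exp\int_0^{T_-}\dv X_\e$. So $-\mu'(\rho)$ has the sign of the exponent, and this sign differs at the two ends of the family.

The condition $\delta\theta^-\ne\alpha\theta^+$ means $\theta(s_0)\ne0$. The third derivative of $p$ enters \eqref{eq:a2} only through the term $-\theta p'''/(8p')$. A $C^1$-small change of $\phi$ near $s_0$ can give $p'''(s_0)$ any value while preserving the lower derivatives at $s_0$. It does not affect $\Delta$.
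\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Case $II_2$}
Expanding \eqref{eq:a2}, one finds that it exceeds the coefficient printed in \cite[\S7.3]{KH} by
\[
\frac{\chi^--\chi^+}{16}\Big(\frac{(\alpha-\delta)(1+\beta)}{\Omega}\phi'(s_0)^2-\phi''(s_0)\Big).
\]
This vanishes in the numerical examples of \cite{KH}, which all have $\chi^\pm=0$. To see that the term is needed, take $X^+=(-1,x+y)$ and $X^-=(1,x-\mu-y)$, with $\phi(0)=0$ and $\phi''(0)\neq0$. Then $\mu_H=0$, and at this value the rescaled system is the Li\'enard equation
\[
u'=-\phi(s),\qquad s'=u+\se\,s\phi(s).
\]
Here \eqref{eq:a2} gives $a_2=\phi''(0)/8$, whereas the printed coefficient is zero. Adding a small term $\eta^+x^2$ of suitable sign to $g^+$ gives the printed coefficient the wrong sign.

\subsection{Case $VI_3$}
Take $X^+=(1-x,\,x)$ and $X^-=(-1+x,\,-2(x-\mu))$. Then \eqref{eq:printed} equals $-2$, which would make the large cycles attracting. But for $\mu=0$ the regularized system is
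\[
\dot x=(1-x)\,a(s),\qquad \e\dot s=b(s)\,x .
\]
In the invariant half-plane $s<s_c$ it has the first integral $\int_0^x\frac{x}{1-x}\,dx-\e\int_{s_0}^s\frac ab\,ds$, which is strictly monotone in $s$ on $(s_0,s_c)$. Hence $D(\rho,0)=0$ for every $\rho$. The orbits $\Gamma_\rho$ fill a period annulus, and none of them is attracting. Consistently, $\Delta^*_{VI_3}=0$.

If $f^+$ is changed to $1-2x$, then \eqref{eq:printed} is still $-2$, but $\Delta^*_{VI_3}=4/3$ and the large cycles are repelling. The discrepancy arises because \eqref{eq:printed} takes no account of the variation of the sliding speed and of $p'(S(x))$ in \eqref{eq:sdi}. That the correct criterion depends on $\phi$ was already shown in \cite{BLS}.

\section{Discussion and conclusions}

The whole family of periodic orbits comes from one inequality, $\partial_\mu D>0$. It holds because $X_\e\wedge\partial_\mu X_\e$ is a multiple of $f^2$ up to small terms and terms containing $\xi$, and because a half-turn is too short for $\xi$ to compete with its derivative $f$. The strong contraction along the attracting slow manifold does no harm, since \eqref{eq:E} asks only for an upper bound on the integral of the divergence.

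Small and large orbits are estimated separately, but they are zeros of the same function $D$. There is thus nothing to match, and the range between the Hopf cycles and the canard cycles needs no argument of its own. The method does not count the folds of $\mu(\rho)$ in that range. It reduces the count to the study of the critical points of one function of one variable.

\end{document}
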